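\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{The ergodic correspondence principle via extremal translates of F\o lner sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bergelson and Ferr\'e Moragues associates with a subset $E$ of a countable amenable group an \emph{ergodic} system which models the shifts of $E$ with respect to upper Banach density. Earlier proofs select an ergodic object among all invariant measures or means, using the ergodic decomposition or the existence of extreme points. We show that this selection is unnecessary. If each set of a F\o lner sequence is translated so as to maximize an explicit quadratic expression in the densities, then Furstenberg's original construction already gives an ergodic system, as one variance estimate shows. We also give a self-contained proof of the version for invariant means on arbitrary left amenable semigroups.
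\end{abstract}

\maketitle

\section{Introduction}

A recurring step in density Ramsey theory is the replacement of a large set of integers by a measure preserving system. The model example is Furstenberg's proof \cite{F77} of Szemer\'edi's theorem. Given $E\subseteq\Z$ and intervals $I_N$ whose lengths tend to infinity, one regards $\omega=\one_E$ as a point of $\{0,1\}^{\Z}$, averages the point masses at the shifts $T^n\omega$, $n\in I_N$, and passes to a limit $\mu$ along a subsequence. Put $A=\{x:x(0)=1\}$. The measure of a Boolean combination of shifts of $A$ is then the density, along this subsequence, of the same combination of shifts of $E$.

The measure $\mu$ is invariant, but it need not be ergodic. For instance, Hindman's set $E=\bigcup_n[4^n,2\cdot4^n)$ from \cite{H} differs from each of its shifts by a set of density zero. If $I_N=[1,N]$, then $A$ is invariant modulo $\mu$-null sets and $\frac13\le\mu(A)\le\frac23$.

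Ergodicity can be recovered if one is free to move the intervals, that is, if one works with the upper Banach density $d^*$ (see Definition \ref{def:density}). The following theorem is due to Bergelson and Ferr\'e Moragues, and extends \cite[Proposition 3.1]{BHK} and \cite[Lemma 5.2]{CZ}. By a \emph{Boolean expression} $\Psi$ we mean any formula built from its variables by unions, intersections and complements, with any placement of parentheses.

\begin{theorem}[Ergodic correspondence principle; {\cite[Theorem 2.8]{BFM}}]\label{thm:main}
For every subset $E$ of a countable amenable group $G$, there are an ergodic measure preserving system $(X,\cB,\mu,(T_g)_{g\in G})$ and a set $A\in\cB$ such that $\mu(A)=d^*(E)$ and
\begin{equation}\label{eq:main}
\mu\big(\Psi(T_{g_1}^{-1}A,\dots,T_{g_k}^{-1}A)\big)\le d^*\big(\Psi(g_1^{-1}E,\dots,g_k^{-1}E)\big)
\end{equation}
for all $k\in\N$, all $g_1,\dots,g_k\in G$ and every Boolean expression $\Psi$ in $k$ variables.
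\end{theorem}

We know of three earlier routes to statements of this kind. The first is taken in \cite{BHK,CZ,BFM} and in recent work on sumsets such as \cite{KMRR}. One constructs an invariant measure, replaces it by an ergodic component, and returns to $G$ by means of an ergodic theorem and Furstenberg's result on quasi-generic points \cite[Proposition 3.9]{F81}. The second route starts from an extreme invariant mean and shows that it induces an ergodic measure; see \cite[Proposition A.4]{BF}, \cite[Section 6]{BFM} and \cite[Proposition 3.1]{RT}. To obtain Theorem \ref{thm:main} in this way, one must also compare invariant means with F\o lner sequences.

The third route, which is the shortest we know, can be assembled from standard facts. The invariant measures on the orbit closure of $\omega$ that maximize $\mu(A)$ form a face of a compact convex set. This face has an extreme point by the Krein--Milman theorem, and extreme invariant measures are ergodic (cf.\ \cite[Proposition 2.3]{J}). An averaging argument then shows that all invariant measures on the orbit closure satisfy \eqref{eq:main} (cf.\ \cite[Lemmas 2.9 and 2.10]{DHZ}).

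In each case one first finds an ergodic measure or mean and then relates it to densities. We choose the averaging sets first. Among the finitely many patterns that $E$ displays on the translates of a F\o lner set, we take one that maximizes a weighted sum of squared densities, with a large reward for the density of $E$ itself. For the resulting measure $\mu$, the mean square of the ergodic averages is asymptotically at most the square of their mean, simply because an average cannot exceed a maximum. Thus their variance tends to zero, and $\mu$ is ergodic.

Of the ingredients of the third route, this retains only Furstenberg's construction and the averaging. No space of measures, extreme point, ergodic decomposition or ergodic theorem appears, and the only measure theory needed beyond basic integration is the unique extension of a measure from an algebra. Inequality \eqref{eq:main} needs no separate argument, since $\mu$ is defined as a density. In particular, one F\o lner sequence computes all the left hand sides of \eqref{eq:main} exactly. This is the stronger form used in \cite[Theorem 3.9 and Proposition 5.1]{BFM}, where it comes from the mean ergodic theorem.

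The ingredients have familiar sources. Weighted sums of squares are a classical tool for detecting extreme points (see \cite[Section 3]{P}), and our use of them is akin to energy increment arguments (see \cite[Section 7]{T}). The formula for $d^*$ in Step 1 of the proof is known \cite[Lemma 3.3]{BBF}, \cite[Lemma 2.9]{DHZ}, and we reprove it. The point which we have not seen elsewhere is to perform the maximization on finite sets, before any limit is taken, and to read off ergodicity directly.

Section 2 contains the proof of Theorem \ref{thm:main}. In Section 3 we prove the companion statement \cite[Theorem 6.11]{BFM} for left amenable semigroups that need not be countable or cancellative. That section is an elementary rendering of the extreme point argument, and we claim no new idea in it.

\begin{remark}
All measures are probability measures. We call a system \emph{ergodic} if $\mu(B)\in\{0,1\}$ whenever $\mu(B\,\triangle\,T_g^{-1}B)=0$ for all $g$. Results from \cite{BFM,CZ,DHZ,J} are numbered as in the arXiv versions.
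\end{remark}

\section{The correspondence principle for amenable groups: arbitrary and extremal F\o lner sequences}

In this section we first recall what Furstenberg's construction gives along an arbitrary F\o lner sequence (Proposition \ref{prop:furst}). We then show how to translate the sequence so that the same construction gives an ergodic system (Theorem \ref{thm:translates}). Throughout, $G$ is a countable amenable group with identity $e$, and $E\subseteq G$ is fixed.

\begin{definition}\label{def:density}
A sequence $(F_N)$ of non-empty finite subsets of $G$ is a \emph{F\o lner sequence} if $|gF_N\triangle F_N|/|F_N|\to0$ for each $g\in G$. For $S\subseteq G$ and a non-empty finite set $F\subseteq G$, put
\[
d_F(S):=\frac{|S\cap F|}{|F|},\qquad
d^*(S):=\sup\Big\{\limsup_{N\to\infty}d_{F_N}(S):(F_N)\text{ is a F\o lner sequence}\Big\}.
\]
\end{definition}

If $(F_N)$ is a F\o lner sequence, then so are its subsequences. So is $(F_Nh_N)$ for any $h_N\in G$, because $|gF_Nh_N\triangle F_Nh_N|=|gF_N\triangle F_N|$.

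Let $X=\{0,1\}^G$, with the action $(T_gx)(h)=x(hg)$, and put
\[
\omega=\one_E\in X,\qquad A=\{x\in X:x(e)=1\}.
\]
Let $\cC$ be the countable algebra of subsets of $X$ that depend on finitely many coordinates, and let $\cB$ be the $\sigma$-algebra it generates. For $C\in\cC$ write
\[
E_C:=\{h\in G:T_h\omega\in C\}.
\]
The map $C\mapsto E_C$ respects unions, intersections and complements. Moreover, $E_A=E$ and $E_{T_g^{-1}C}=g^{-1}E_C$. Consequently,
\begin{equation}\label{eq:dictionary}
C=\Psi(T_{g_1}^{-1}A,\dots,T_{g_k}^{-1}A)\quad\Longrightarrow\quad E_C=\Psi(g_1^{-1}E,\dots,g_k^{-1}E).
\end{equation}

\begin{proposition}[Furstenberg's construction; cf.\ \cite{F77}]\label{prop:furst}
Every F\o lner sequence has a subsequence $(K_n)$ along which
\begin{equation}\label{eq:mu}
\mu(C):=\lim_{n\to\infty}d_{K_n}(E_C)
\end{equation}
exists for all $C\in\cC$. For any such subsequence, $\mu$ extends to an invariant measure on $\cB$ which satisfies \eqref{eq:main}, and
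\begin{equation}\label{eq:max}
\int\varphi\,d\mu\le\max_{h\in G}\varphi(T_h\omega)
\end{equation}
for every $\varphi:X\to\R$ that depends on finitely many coordinates.
\end{proposition}

\begin{proof}
The subsequence exists by diagonalization. The function $\mu$ is finitely additive on $\cC$. It is also countably additive there, because the members of $\cC$ are compact and open. Hence it extends uniquely to a measure on $\cB$. Since $d_{K_n}(g^{-1}E_C)=d_{gK_n}(E_C)$, the F\o lner property gives invariance on $\cC$, and so on $\cB$. Formulas \eqref{eq:dictionary} and \eqref{eq:mu} give \eqref{eq:main}. Finally, $\varphi$ is a finite linear combination of indicators of members of $\cC$, so
\[
\int\varphi\,d\mu=\lim_{n\to\infty}\frac1{|K_n|}\sum_{h\in K_n}\varphi(T_h\omega)\le\max_{h\in G}\varphi(T_h\omega).\qedhere
\]
\end{proof}

We call any $\mu$ obtained in this way a \emph{Furstenberg measure} along the given F\o lner sequence. In view of Proposition \ref{prop:furst}, the next result implies Theorem \ref{thm:main}.

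\begin{theorem}[Ergodic correspondence principle along translates]\label{thm:translates}
For every F\o lner sequence $(F_N)$ there are $h_N\in G$ such that each Furstenberg measure $\mu$ along $(F_Nh_N)$ is ergodic and satisfies $\mu(A)=d^*(E)$.
\end{theorem}

\begin{proof}
Put $\alpha=d^*(E)$. For $C\in\cC$ consider the averages
\[
f_{N,C}:=\frac1{|F_N|}\sum_{g\in F_N}\one_C\circ T_g .
\]
They depend on finitely many coordinates. For every $h\in G$ and every invariant measure $\nu$,
\begin{equation}\label{eq:averages}
f_{N,C}(T_h\omega)=d_{F_Nh}(E_C)\qquad\text{and}\qquad\int f_{N,C}\,d\nu=\nu(C).
\end{equation}

\smallskip
\emph{Step 1: the densest translates.} Let $\alpha_N=\max_{h\in G}d_{F_Nh}(E)$. The upper density of $E$ along any F\o lner sequence equals $\nu(A)$ for some Furstenberg measure $\nu$, and $\nu(A)\le\alpha_N$ by \eqref{eq:max} and \eqref{eq:averages}. Hence $\alpha\le\alpha_N$ for all $N$. On the other hand, translates attaining the maxima $\alpha_N$ form a F\o lner sequence, so $\limsup\alpha_N\le\alpha$. Thus $\alpha_N\to\alpha$, and the numbers $t_N:=(\alpha_N-\alpha+1/N)^{-1/2}$ satisfy
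\[
t_N\to\infty\qquad\text{and}\qquad 0\le\ve_N:=t_N(\alpha_N-\alpha)\to0 .
\]

\smallskip
\emph{Step 2: the choice of $h_N$.} List the members of $\cC$ as $C_1,C_2,\dots$, and set
\[
P_N:=t_N(f_{N,A}-\alpha),\qquad Q_N:=\sum_{j=1}^N2^{-j}f_{N,C_j}^2 .
\]
These functions take finitely many values. Choose a point $x_N=T_{h_N}\omega$ at which $P_N+Q_N$ is largest on the orbit of $\omega$.

The maximum of $P_N$ on the orbit is $\ve_N\ge0$, and $0\le Q_N\le1$. Therefore $-1\le P_N(x_N)\le\ve_N$, and division by $t_N$ gives $f_{N,A}(x_N)\to\alpha$.

Let $\mu$ be a Furstenberg measure along $(F_Nh_N)$. From now on, $N$ runs through the subsequence that defines $\mu$. By \eqref{eq:mu} and \eqref{eq:averages},
\begin{equation}\label{eq:limit}
f_{N,C}(x_N)\to\mu(C)\qquad\text{for all }C\in\cC.
\end{equation}
In particular, $\mu(A)=\alpha$.

\smallskip
\emph{Step 3: ergodicity.} Since $\mu(A)=\alpha$, we have $\int P_N\,d\mu=0$. So \eqref{eq:max} and the choice of $x_N$ give
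\[
\int Q_N\,d\mu=\int(P_N+Q_N)\,d\mu\le P_N(x_N)+Q_N(x_N)\le\ve_N+Q_N(x_N).
\]
Subtract $\sum_{j\le N}2^{-j}\mu(C_j)^2$ from both ends. As $f_{N,C_j}$ has mean $\mu(C_j)$, the result is
\begin{equation}\label{eq:variance}
\sum_{j=1}^N2^{-j}\int\big(f_{N,C_j}-\mu(C_j)\big)^2d\mu\ \le\ \ve_N+\sum_{j=1}^N2^{-j}\big(f_{N,C_j}(x_N)^2-\mu(C_j)^2\big).
\end{equation}
The $j$-th summand on the right is at most $2^{-j}$ in absolute value and tends to zero by \eqref{eq:limit}. Hence the right hand side tends to zero, and $f_{N,C}\to\mu(C)$ in $L^2(\mu)$ for every $C\in\cC$.

Suppose now that $\mu(B\,\triangle\,T_g^{-1}B)=0$ for all $g$. For $C\in\cC$ we then have $\mu(B\cap T_g^{-1}C)=\mu(B\cap C)$ for all $g$, so
\[
\mu(B\cap C)=\int_Bf_{N,C}\,d\mu\to\mu(B)\mu(C).
\]
By uniqueness of extension, $\mu(B\cap C)=\mu(B)\mu(C)$ for all $C\in\cB$. Taking $C=B$ gives $\mu(B)\in\{0,1\}$.
\end{proof}

We end the section by comparing the roles of the two terms in Step 2. The term $P_N$ secures $\mu(A)=d^*(E)$. This equality alone does not imply ergodicity. Indeed, let $E\subseteq\Z$ consist of the negative even integers and the non-negative integers congruent to $0$ or $1$ modulo $4$. Then $d^*(E)=\frac12$ is attained along $[-N,N]$, but the corresponding Furstenberg measure is the average of the measures on two different periodic orbits. The term $Q_N$ excludes such mixtures, because a window that mixes two kinds of statistics has a smaller sum of squares than some window of one kind. Inequality \eqref{eq:variance} is the precise form of this observation.

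\section{A general form of the ergodic correspondence principle}

For an uncountable semigroup, the algebra $\cC$ cannot be given positive summable weights. We therefore maximize the densities one at a time. This is the classical way of producing an extreme point, and the step from extremality to ergodicity is in substance that of \cite[Proposition A.4]{BF} and \cite[Theorem 6.11]{BFM}. Carrying out both on the symbolic space removes the use in \cite{BFM} of Choquet's theorem and of the Stone--\v{C}ech compactification.

\begin{definition}
Let $G$ be a semigroup. For $g\in G$ and $S\subseteq G$, write $g^{-1}S=\{h\in G:gh\in S\}$. A \emph{left invariant mean} is a finitely additive probability $m$, defined on all subsets of $G$, such that $m(g^{-1}S)=m(S)$ for all $g$ and $S$. Let $\fM(G)$ be the set of such means. If it is non-empty, we call $G$ \emph{left amenable} and put $d^*(S):=\sup_{m\in\fM(G)}m(S)$.
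\end{definition}

This agrees with the definition by functionals on $\ell^\infty(G)$, since simple functions are dense in that space. We write $G^1$ for $G$ with an identity $e$ adjoined, with the conventions $e^{-1}S=S$ and $T_e=\mathrm{id}$.

\begin{theorem}[Ergodic correspondence principle for means; cf.\ {\cite[Theorem 6.11]{BFM}}]\label{thm:means}
For every subset $E$ of a left amenable semigroup $G$, there are a mean $\tilde m\in\fM(G)$, an ergodic system $(X,\cB,\mu,(T_g)_{g\in G})$ and a set $A\in\cB$ such that $\mu(A)=\tilde m(E)=d^*(E)$ and
\begin{equation}\label{eq:means}
\mu\big(\Psi(T_{g_1}^{-1}A,\dots,T_{g_k}^{-1}A)\big)=\tilde m\big(\Psi(g_1^{-1}E,\dots,g_k^{-1}E)\big)
\end{equation}
for all $k\in\N$, all $g_1,\dots,g_k\in G^1$ and every Boolean expression $\Psi$ in $k$ variables.
\end{theorem}

\begin{proof}
Take $X=\{0,1\}^{G^1}$, and define $T_g$, $\omega$, $A$, $\cC$, $\cB$ and $E_C\subseteq G$ by the formulas of Section 2. Then \eqref{eq:dictionary} still holds. As in Proposition \ref{prop:furst}, each $m\in\fM(G)$ determines an invariant measure $\mu_m$ on $\cB$ with $\mu_m(C)=m(E_C)$ for $C\in\cC$. The pair $m,\mu_m$ satisfies \eqref{eq:means}, so it remains to choose the mean.

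\smallskip
\emph{Step 1: the choice of $\tilde m$.} The set $\fM(G)$ is compact in the topology of setwise convergence, being closed in a product of copies of $[0,1]$. Each function $m\mapsto\mu_m(C)$, $C\in\cC$, is continuous. Well-order $\cC$ so that $A$ comes first. Recursively, let $\fM_C$ be the set of points of $\fM(G)\cap\bigcap_{D\prec C}\fM_D$ at which $\mu_m(C)$ is largest. By compactness, these sets form a decreasing chain of non-empty compact sets, and they have a common point $\tilde m$. Put $\mu=\mu_{\tilde m}$. Then $\mu(A)=\tilde m(E)=d^*(E)$, and
\begin{equation}\label{eq:lex}
\text{if }\mu_m\ne\mu,\text{ then }\mu_m(C)<\mu(C)\text{ for the first }C\in\cC\text{ on which they differ.}
\end{equation}
Indeed, such a mean $m$ belongs to $\fM_D$ for all $D\prec C$, by induction on $D$.

\smallskip
\emph{Step 2: conditioning.} Suppose that $\mu(B)>0$ and $\mu(B\,\triangle\,T_g^{-1}B)=0$ for all $g$. Choose $D_n\in\cC$ with $\mu(D_n\triangle B)\to0$, and set
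\[
m_B(S):=\frac1{\mu(B)}\lim_{n\to\infty}\tilde m(S\cap E_{D_n}),\qquad S\subseteq G.
\]
The limit exists because the terms with indices $n$ and $l$ differ by at most $\mu(D_n\triangle D_l)$. Thus $m_B$ is a finitely additive probability. It is left invariant, since $\tilde m(S\cap E_{D_n})=\tilde m(g^{-1}S\cap g^{-1}E_{D_n})$ and therefore
\[
\big|\tilde m(S\cap E_{D_n})-\tilde m(g^{-1}S\cap E_{D_n})\big|\le\mu(D_n\,\triangle\,T_g^{-1}D_n)\le2\mu(D_n\triangle B)\to0.
\]
Taking $S=E_C$ shows that $\mu_{m_B}$ is the conditional measure $\mu(\,\cdot\mid B)$.

\smallskip
\emph{Step 3: ergodicity.} Suppose in addition that $\mu(B)<1$. Then $\mu(\,\cdot\mid B)\ne\mu$, and
\[
\mu=\mu(B)\,\mu(\,\cdot\mid B)+\mu(B^c)\,\mu(\,\cdot\mid B^c).
\]
So the two conditional measures differ from $\mu$ on the same members of $\cC$, and in opposite directions. On the first such member one of them exceeds $\mu$. By Step 2, applied to $B$ and to $B^c$, this contradicts \eqref{eq:lex}.
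\end{proof}

\begin{remark}
The statement of \cite[Theorem 6.11]{BFM} starts from a mean $m$ with $m(E)>0$ and is printed with $\mu(A)=m(E)\le\tilde m(E)$. The proof there gives $\mu(A)=\tilde m(E)\ge m(E)$, which Theorem \ref{thm:means} provides for all $m$ at once. The printed equality is a misprint, as it cannot hold in general. For $G=\Z$ and $E=\N$ there is an invariant mean with $m(E)=\frac12$, whereas \eqref{eq:means} makes $A$ invariant modulo null sets and so forces $\mu(A)\in\{0,1\}$.
\end{remark}

\end{document}
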